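\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\newtheorem*{TheoremE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\uCP}{\overline{CP}}
\newcommand{\lCP}{\underline{CP}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\htop}{h_{\rm top}}

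\begin{document}

\title{Nonadditive Measure-theoretic Pressure at a Fixed Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Abstract.} Cao, Hu and Zhao proved that several nonadditive
pressures of an ergodic measure tend to the sum of the entropy and the Lyapunov
exponent as the radius of the Bowen balls tends to zero. This paper studies the
pressures before that limit is taken, for every invariant measure. For
supadditive potentials we show that they coincide at all but countably many
radii, and we give their value as a minimum over joinings. In particular, the
limit in Katok's entropy formula exists at each such radius. For subadditive
potentials we obtain optimal bounds at every radius, a form of the Cao--Hu--Zhao
formula with no finiteness assumption, and equality of the pressures for every
open cover. Examples show that the remaining restrictions are necessary. We also
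show that the variational principle for supadditive topological pressure is false.}
\end{minipage}
\end{center}

\vskip0.5cm
{\small{\bf Key words and phrases.} \ nonadditive potential, measure-theoretic
pressure, Katok's entropy formula, joining, variational principle.}

\section{Introduction.}

The entropy of an ergodic measure can be read off from Bowen balls in several
ways. Bowen \cite{bo} expressed it as a dimension of sets of full measure, Katok
\cite{kat} as the growth rate of the number of balls needed to cover a set of
measure $1-\delta$, and Brin and Katok \cite{bk} as the decay rate of the
measure of a typical ball. The first two descriptions were extended to the
pressure of a continuous function in \cite{pp,pes} and \cite{hlz}.

Thermodynamic formalism for sequences of functions was developed in
\cite{ba,cfh}. In this setting Cao, Hu and Zhao \cite[Theorem A]{chz} proved that
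if $\F$ is subadditive, $\mu$ is ergodic and $\F_*(\mu)\ne-\infty$, then the
Carath\'eodory pressure, the two capacity pressures and the Katok pressure of
$\mu$ all equal $h_\mu(T)+\F_*(\mu)$. Their Theorem C is the supadditive
analogue. Fang, Cao and Zhao \cite{fcz} later treated non-ergodic measures for
additive potentials, and found that the Carath\'eodory pressure is the essential
supremum of the free energies of the ergodic components.

All these formulas end with a limit in which the radius $\e$ tends to zero, and
their proofs change the radius by constant factors. They do not give the pressure
at a given radius, and when the entropy is infinite they do not see the potential.
For a fixed \emph{open cover} more is known. Shapira \cite{sh} showed that the
limit in Katok's formula exists, and Zhang \cite{zh} studied local pressures of
subadditive potentials. For Bowen balls, the closest results that we know compare
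different entropies at different radii. For instance, Yang, Chen and Zhou
\cite[Lemma 3.1]{ycz} bound the upper Katok entropy at radius $8\e$ by the lower
one at radius $\e$, and Shi \cite{shi} has recently obtained results at comparable
scales for the lower Brin--Katok entropy. The difficulty is that the center of a
Bowen ball is a true orbit. Centers cannot be concatenated, so the covering numbers
need not be submultiplicative. Indeed, Just and Xin \cite{jx} showed that the
topological spanning numbers at a fixed radius may have no exponential growth rate.

We show that for a measure the rate does exist, outside a countable set of radii,
and we identify it. For supadditive potentials, which include the additive ones,
the pressures of \cite{chz} coincide at these radii for every invariant measure.
As far as we know, this is new even for the zero potential and an ergodic measure.
For subadditive potentials we obtain two-sided bounds at every radius. They contain
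Theorem A of \cite{chz} and still determine the contribution of the potential when
the entropy is infinite. One would like to have equality of the pressures at every
radius and for every potential. We show that this is false for Bowen balls and that
our bounds are attained, but that it is true for subadditive potentials and every
open cover.

It was left open in \cite{chz} whether supadditive topological pressure satisfies
a variational principle on a general system. The pressure was defined by a
variational formula in \cite{cpz}, and the problem is still recorded as open in
\cite{cwz}. We give a negative answer.

Our formula is a rate distortion function (see \cite{gray,lt}) in which the
reproduction is required to be an orbit. Approximation by orbits, with no constraint
on the rate, was expressed through joinings by McGoff and Nobel \cite{mn}. Our use of
likelihood ratios with the Borel--Cantelli lemma comes from information theory
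\cite{ac,kie,dk}, and the selection of centers is the greedy algorithm of
\cite{chv}. What replaces submultiplicativity is the lower semicontinuity of the
mutual information rate when one marginal is fixed.

Section 2 contains the definitions and the statements. Theorems A and B, on
subadditive potentials, are proved in Section 3. Theorems C and D, on supadditive
potentials, are proved in Section 4, which uses nothing from Section 3 except
Proposition \ref{basic}. Section 5 contains the proof of Theorem E and the examples.

\section{Main results}

Throughout, $T$ is a continuous map of a compact metric space $(X,d)$, and we call
$(X,T)$ a TDS. We write $\M_T$ and $\E_T$ for the invariant and the ergodic Borel
probability measures. Put $d_n(x,y)=\max_{0\le t<n}d(T^tx,T^ty)$ and
$B_n(x,\e)=\{y:d_n(x,y)<\e\}$. For $\mu\in\M_T$, the ergodic component
$\mu_x=\lim\frac1n\sum_{t<n}\delta_{T^tx}$ is defined for $\mu$-almost every $x$.
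Partitions are finite and Borel. We identify the elements of
$\alpha_n=\bigvee_{t<n}T^{-t}\alpha$ with words of length $n$ over $\alpha$, and
$\alpha_n(x)$ is the element containing $x$.

A sequence $\F=\{f_n\}$ of continuous real functions is a \emph{subadditive
potential} if $f_{n+m}\le f_n+f_m\circ T^n$. A sequence $\Phi=\{\phi_n\}$ is a
\emph{supadditive potential} if $-\Phi$ is subadditive. Put
\[
\F_*(\mu)=\inf_n\frac1n\int f_n\dd\mu\in[-\infty,\infty),\qquad
\Phi_*(\mu)=\sup_n\frac1n\int\phi_n\dd\mu\in(-\infty,\infty].
\]
We use the theorems of Kingman \cite{king} and of Shannon--McMillan--Breiman (see
\cite{gray}) in their non-ergodic forms: for $\mu\in\M_T$ and $\mu$-almost every $x$,
\begin{equation}\label{erg}
\frac1nf_n(x)\to\F_*(\mu_x),\qquad
-\frac1n\log\mu(\alpha_n(x))\to h_{\mu_x}(T,\alpha),
\end{equation}
and the integrals of the two limits are $\F_*(\mu)$ and $h_\mu(T,\alpha)$. Kingman's
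theorem also holds when the $f_n$ are merely bounded and Borel.

The next two definitions are those of \cite{chz}, before the limit in $\e$. We omit
$T$ from the notation and add a lower version of the Katok pressure.

\begin{definition}\label{def1}
Let $\Psi$ be a subadditive potential $\F$ or a supadditive potential $\Phi$. The
\emph{weight} of $B_n(y,\e)$ is $w_n(y)=\sup_{B_n(y,\e)}f_n$ in the first case and
$w_n(y)=\phi_n(y)$ in the second. For $Z\subset X$ and $s\in\mathbb R$ put
\[
M(Z,\Psi,s,N,\e)=\inf\sum_ie^{-sn_i+w_{n_i}(y_i)},\qquad
\Lambda(Z,\Psi,n,\e)=\inf\sum_ie^{w_n(y_i)}.
\]
The infima are over at most countable covers $\{B_{n_i}(y_i,\e)\}$ of $Z$ with
$y_i\in X$, where all $n_i\ge N$ in the first and all $n_i=n$ in the second. Let
\[
P_Z(\Psi,\e)=\inf\{s:M(Z,\Psi,s,N,\e)=0\text{ for all }N\},
\]
and let $\lCP_Z(\Psi,\e)$ and $\uCP_Z(\Psi,\e)$ be the lower and upper limits of
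$\frac1n\log\Lambda(Z,\Psi,n,\e)$.
\end{definition}

\begin{definition}\label{def2}
Let $\mu\in\M_T$ and $0<\delta<1$. With all infima taken over Borel sets $Z$ with
$\mu(Z)\ge1-\delta$, put
\begin{gather*}
P^*_\mu(\Psi,\e,\delta)=\inf P_Z(\Psi,\e),\\
\lCP^*_\mu(\Psi,\e,\delta)=\inf\lCP_Z(\Psi,\e),\qquad
\uCP^*_\mu(\Psi,\e,\delta)=\inf\uCP_Z(\Psi,\e).
\end{gather*}
The \emph{Katok pressures} $\underline P_\mu(\Psi,\e,\delta)$ and
$\overline P_\mu(\Psi,\e,\delta)$ are the lower and upper limits of
$\frac1n\log\inf\Lambda(Z,\Psi,n,\e)$. The symbol $\PP_\mu(\Psi,\e,\delta)$ stands for
\emph{any one of these five pressures}, and
$\PP_\mu(\Psi,\e)=\lim_{\delta\to0}\PP_\mu(\Psi,\e,\delta)$.
\end{definition}

By Proposition \ref{basic}(i), $P^*_\mu(\Psi,\e)=\inf\{P_Z(\Psi,\e):\mu(Z)=1\}$. The
four pressures in \cite{chz} are $\liminf_{\e\to0}$ of $P^*_\mu(\Psi,\e)$,
$\lCP^*_\mu(\Psi,\e)$ and $\uCP^*_\mu(\Psi,\e)$, together with
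$\lim_{\delta\to0}\liminf_{\e\to0}\overline P_\mu(\Psi,\e,\delta)$.

\begin{definition}\label{def3}
Let $\lambda\in\M_{T\times T}$ have marginals $\lambda_1,\lambda_2$. Its
\emph{mutual information rate} is $I(\lambda)=\sup_{\alpha,\beta}I(\lambda;\alpha,\beta)$,
where
\[
I(\lambda;\alpha,\beta)=h_{\lambda_1}(T,\alpha)+h_{\lambda_2}(T,\beta)
-h_\lambda(T\times T,\alpha\times\beta).
\]
For $m\in\E_T$ and $\e\ge0$ put
\begin{gather*}
J(m,\e)=\bigl\{\lambda\in\M_{T\times T}:\lambda_1=m,\
\lambda\{(x,y):d(x,y)\le\e\}=1\bigr\},\\
R_m(\Phi,\e)=\inf\{I(\lambda)+\Phi_*(\lambda_2):\lambda\in J(m,\e)\}.
\end{gather*}
For $\mu\in\M_T$ put $R_\mu(\Phi,\e)=\esssup_xR_{\mu_x}(\Phi,\e)$, the essential
supremum being with respect to $\mu$. For the zero potential we write $R_\mu(\e)$.
\end{definition}

The function $R_\mu(\Phi,\cdot)$ is nonincreasing, so it has at most countably many
discontinuities. Its left limit at $\e$ is denoted by $R_\mu(\Phi,\e^-)$. We shall
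see that for ergodic $m$ the infimum is a minimum, that $R_m(\e)$ is finite for
$\e>0$, and that $R_m(\e)\uparrow h_m(T)$ as $\e\downarrow0$.

For subadditive $\F$, let $\F^\e$ be the sequence
$f^\e_n(x)=\sup_{B_n(x,\e)}f_n$. By Lemma \ref{thick} it is subadditive, and
$\F^\e_*(\mu)\downarrow\F_*(\mu)$ as $\e\downarrow0$.

\begin{TheoremA}
Let $(X,T)$ be a TDS and $\F$ a subadditive potential.
\begin{enumerate}
\item[(i)] For every $\mu\in\E_T$, $\e>0$ and $0<\delta<1$,
\begin{equation}\label{A1}
R_\mu(\e)+\F_*(\mu)\le\PP_\mu(\F,\e,\delta)\le R_\mu(\e^-)+\F^{2\e}_*(\mu).
\end{equation}
Hence, if $D$ is the countable set of discontinuities of $R_\mu(\cdot)$, then
\begin{equation}\label{A2}
\lim_{\e\to0,\ \e\notin D}\bigl(\PP_\mu(\F,\e,\delta)-R_\mu(\e)\bigr)=\F_*(\mu).
\end{equation}
\item[(ii)] Let $\mu\in\M_T$, and suppose that $p(x)=h_{\mu_x}(T)+\F_*(\mu_x)$ is
almost nowhere of the form $\infty-\infty$. Then
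\[
\lim_{\delta\to0}\liminf_{\e\to0}\PP_\mu(\F,\e,\delta)
=\lim_{\delta\to0}\limsup_{\e\to0}\PP_\mu(\F,\e,\delta)=\esssup p .
\]
\end{enumerate}
\end{TheoremA}

\begin{remark}
Letting $\e\to0$ in (\ref{A1}) gives Theorem A of \cite{chz}. Formula (\ref{A2})
requires no condition on $h_\mu(T)$ or $\F_*(\mu)$. If $\e\notin D$ and the
oscillation of $f_n$ on the balls $B_n(x,2\e)$ is uniformly $o(n)$, then all five
pressures equal $R_\mu(\e)+\F_*(\mu)$.
\end{remark}

\begin{remark}
In Example \ref{ex1} the two bounds in (\ref{A1}) differ and both are attained. In
Example \ref{ex2} the pressures of \cite{chz} are unequal for an ergodic measure with
$p=\infty-\infty$. By Example \ref{ex3} the limits in (ii) cannot be interchanged, so
the theorem of \cite{fcz} does not extend verbatim to subadditive potentials.
\end{remark}

Let $\U$ be an open cover of $X$. A string $\mathbf U=(U_0,\dots,U_{n-1})\in\U^n$ has
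length $|\mathbf U|=n$. It determines the set $X(\mathbf U)=\bigcap_tT^{-t}U_t$ and the
weight $w(\mathbf U)=\sup_{X(\mathbf U)}f_n$, with $\sup\emptyset=-\infty$, as in
\cite{ba}. Using these in place of balls in Definitions \ref{def1} and \ref{def2}, we
obtain $P_Z(\F,\U)$ and five pressures $\PP_\mu(\F,\U,\delta)$.

\begin{TheoremB}
Let $(X,T)$ be a TDS, $\F$ a subadditive potential, $\U$ an open cover and
$\mu\in\M_T$. Then
\[
\lim_{\delta\to0}\PP_\mu(\F,\U,\delta)=\inf\{P_Z(\F,\U):\mu(Z)=1\}.
\]
If $\mu$ is ergodic, then $\PP_\mu(\F,\U,\delta)$ has this value for every
$0<\delta<1$.
\end{TheoremB}

For supadditive potentials we have an exact formula for Bowen balls.

\begin{TheoremC}
Let $(X,T)$ be a TDS, $\Phi$ a supadditive potential and $\mu\in\M_T$. For every $\e>0$,
\begin{equation}\label{C1}
R_\mu(\Phi,\e)\le\PP_\mu(\Phi,\e)\le R_\mu(\Phi,\e^-).
\end{equation}
Thus all five pressures equal $R_\mu(\Phi,\e)$ for all but countably many $\e$, and
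\[
\lim_{\e\to0}\PP_\mu(\Phi,\e)=\esssup_x\bigl(h_{\mu_x}(T)+\Phi_*(\mu_x)\bigr).
\]
If $\mu$ is ergodic, then (\ref{C1}) holds for $\PP_\mu(\Phi,\e,\delta)$, for every
$0<\delta<1$.
\end{TheoremC}

\begin{remark}
Let $\mu$ be ergodic, and let $N_\mu(n,\e,\delta)$ be the least number of balls
$B_n(y,\e)$ whose union has measure at least $1-\delta$. The case $\Phi=0$ says that
for all but countably many $\e$ and all $0<\delta<1$,
\[
\lim_{n\to\infty}\frac1n\log N_\mu(n,\e,\delta)=\min_{\lambda\in J(\mu,\e)}I(\lambda).
\]
At an exceptional radius the limit may fail to exist (Example \ref{ex4}).
\end{remark}

\begin{remark}
If $\htop(T)<\infty$, then
$I(\lambda)=h_{\lambda_1}(T)+h_{\lambda_2}(T)-h_\lambda(T\times T)$. For instance, let
$T$ be an ergodic toral endomorphism, $\mu$ Haar measure and $d$ translation
invariant. Then $R_\mu(\e)=h_\mu(T)-\htop(T|K_\e)$, where
$K_\e=\{z:d(T^nz,0)\le\e\text{ for all }n\ge0\}$. The inequality $\ge$ follows from the
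change of variables $(x,y)\mapsto(x-y,y)$. For the reverse inequality, take for
$\lambda$ the law of $(y+z,y)$, where $y$ has law $\mu$, and $z$ is independent of $y$
and has an invariant law on $K_\e$ of nearly maximal entropy.
\end{remark}

Theorem C is deduced from a pointwise result.

\begin{TheoremD}
Let $(X,T)$ be a TDS, $\Phi$ a supadditive potential and $\mu\in\M_T$.
\begin{enumerate}
\item[(i)] Let $\rho_1,\rho_2,\dots$ be Borel measures on $X$ of mass at most $1$. For
$\mu$-almost every $x$ and all $\e>0$,
\[
\liminf_{n\to\infty}-\frac1n\log\int_{B_n(x,\e)}e^{-\phi_n}\dd\rho_n\ge R_{\mu_x}(\Phi,\e).
\]
\item[(ii)] There is $\rho\in\M_T$ such that for $\mu$-almost every $x$ and all $\e>0$,
\[
\limsup_{n\to\infty}-\frac1n\log\int_{B_n(x,\e)}e^{-\phi_n}\dd\rho\le R_{\mu_x}(\Phi,\e^-).
\]
\end{enumerate}
\end{TheoremD}

\begin{remark}
For $\Phi=0$ this is a Brin--Katok formula at a fixed radius, with $\rho$ measuring
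the balls. One cannot take $\rho=\mu$: in Example \ref{ex5},
$-\frac1n\log\mu(B_n(x,\e))$ diverges almost everywhere for a whole interval of radii.
\end{remark}

Finally we turn to the variational principle. The supadditive topological pressure of
\cite{bch} is
\[
P(T,\Phi)=\lim_{\e\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{\phi_n(x)},
\]
where $E$ runs over $(n,\e)$-separated sets. That of \cite{chz} is
$P_X(T,\Phi)=\liminf_{\e\to0}P_X(\Phi,\e)$, which is at most $P(T,\Phi)$. Put
$P_{\rm var}(T,\Phi)=\sup_{m\in\M_T}\bigl(h_m(T)+\Phi_*(m)\bigr)$.

\begin{TheoremE}
Let $(X,T)$ be a TDS with finite topological entropy.
\begin{enumerate}
\item[(i)] If some point of $X$ is not periodic, then
$P(T,\Phi)>P_{\rm var}(T,\Phi)$ for some supadditive potential $\Phi$.
\item[(ii)] If $T$ is uniquely ergodic and has positive entropy, then even
$P_X(T,\Phi)>P_{\rm var}(T,\Phi)$ for some supadditive potential $\Phi$.
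\end{enumerate}
In both cases one can take $0\le\phi_n\le cn$ for a constant $c$.
\end{TheoremE}

\section{Subadditive measure-theoretic pressures}

We first collect some elementary facts that hold for both kinds of potential.

\begin{proposition}\label{basic}
Fix $\Psi$, $\e>0$, $\mu\in\M_T$ and $0<\delta<1$.
\begin{enumerate}
\item[(i)] $P_{\bigcup Z_i}(\Psi,\e)=\sup_iP_{Z_i}(\Psi,\e)$ for countable unions. The
same holds for $\uCP$ and finite unions.
\item[(ii)] $P^*_\mu(\Psi,\e,\delta)\le\PP_\mu(\Psi,\e,\delta)\le\uCP^*_\mu(\Psi,\e,\delta)$.
\item[(iii)] Suppose that two measurable functions $p^-,p^+$ satisfy the following for
every $s\in\mathbb R$:
\begin{enumerate}
\item[(L)] if $Z$ is Borel and $P_Z(\Psi,\e)<s$, then $p^-\le s$ almost everywhere on $Z$;
\item[(U)] up to a null set, $\{p^+<s\}$ is covered by countably many Borel sets $Z$ with
$\uCP_Z(\Psi,\e)\le s$.
\end{enumerate}
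Then $\PP_\mu(\Psi,\e,\delta)\ge s$ if $\mu\{p^->s\}>\delta$, and
$\PP_\mu(\Psi,\e,\delta)\le s$ if $\mu\{p^+<s\}>1-\delta$.
\end{enumerate}
Parts (i) and (ii) also hold with an open cover in place of $\e$.
\end{proposition}

\begin{proof}
Part (i) holds because $M$ and $\Lambda$ are monotone and countably subadditive in $Z$.

By definition, $\overline P_\mu$ and $\lCP^*_\mu$ both lie between $\underline P_\mu$ and
$\uCP^*_\mu$. So for (ii) we must show $P^*_\mu\le\underline P_\mu$. Let
$\underline P_\mu(\Psi,\e,\delta)<s'<s$. There are $n_1<n_2<\cdots$ and Borel sets $Z_k$
with $\mu(Z_k)\ge1-\delta$ and $\Lambda(Z_k,\Psi,n_k,\e)<e^{s'n_k}$. The set
$Z=\bigcap_K\bigcup_{k\ge K}Z_k$ has measure at least $1-\delta$. Whenever $n_K\ge N$,
\[
M(Z,\Psi,s,N,\e)\le\sum_{k\ge K}e^{-(s-s')n_k}.
\]
Letting $K\to\infty$ gives $P_Z(\Psi,\e)\le s$.

If $\mu\{p^->s\}>\delta$, then every $Z$ with $\mu(Z)\ge1-\delta$ meets $\{p^->s\}$ in
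positive measure, so $P_Z(\Psi,\e)\ge s$ by (L). If $\mu\{p^+<s\}>1-\delta$, then a finite
union of the sets in (U) has measure at least $1-\delta$. Now (iii) follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mu\in\M_T$ and $0<r<\e$. Proposition \ref{LU} below, applied to the zero
potential, says that (L) and (U) hold for $\Psi=0$ with the functions $R_{\mu_x}(\e)$ and
$R_{\mu_x}(r)$. These functions are finite by Theorem C, since
$\Lambda(X,0,n,r)\le(\#\alpha)^n$ when $\diam\alpha<r$. We claim that (L) and (U) hold for
$\Psi=\F$ with
\[
p^-(x)=R_{\mu_x}(\e)+\F_*(\mu_x),\qquad p^+(x)=R_{\mu_x}(r)+\F^{2\e}_*(\mu_x).
\]

Suppose $P_Z(\F,\e)<s$. For $t\in\mathbb Q$ and $N\ge1$ let
\[
Z_{t,N}=\{x\in Z:f_n(x)\ge nt\text{ for all }n\ge N\}.
\]
A ball of order $n\ge N$ that meets $Z_{t,N}$ has weight at least $nt$. Hence
$P_{Z_{t,N}}(0,\e)\le P_Z(\F,\e)-t<s-t$, and so $R_{\mu_x}(\e)\le s-t$ almost everywhere on
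$Z_{t,N}$. By (\ref{erg}), almost every $x\in Z$ with $\F_*(\mu_x)>t$ lies in some
$Z_{t,N}$. As $t$ is arbitrary, (L) follows.

For $t\in\mathbb Q$, cover almost all of $\{x:R_{\mu_x}(r)<s-t\}$ by countably many Borel
sets $Y$ with $\uCP_Y(0,\e)\le s-t$. For each of them and each $N$ put
\[
Y_N=\{x\in Y:f^{2\e}_n(x)\le nt\text{ for all }n\ge N\}.
\]
If $n\ge N$ and $B_n(y,\e)$ contains a point $x\in Y_N$, then
$B_n(y,\e)\subset B_n(x,2\e)$, so its weight is at most $nt$. Hence
$\uCP_{Y_N}(\F,\e)\le s$. If $p^+(x)<s$, there is a rational $t$ with
$\F^{2\e}_*(\mu_x)<t<s-R_{\mu_x}(r)$. By Kingman's theorem for $\F^{2\e}$, almost every
such $x$ lies in one of the sets $Y_N$. This proves (U).

If $\mu$ is ergodic, then $p^-$ and $p^+$ are constant almost everywhere. Proposition
\ref{basic}(iii), with $r\uparrow\e$, gives (\ref{A1}). Then (\ref{A2}) follows from Lemma
\ref{thick}.

For (ii) take $r=\e/2$. By Lemmas \ref{thick} and \ref{R}, both $p^-$ and $p^+$ tend to
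$p$ almost everywhere as $\e\to0$. If $s>\esssup p$, then $\mu\{p^+<s\}\to1$, so
$\limsup_{\e\to0}\PP_\mu(\F,\e,\delta)\le s$ for every $\delta$. If $s<\esssup p$ and
$\delta<\mu\{p>s\}$, then $\mu\{p^->s\}>\delta$ for all small $\e$, so
$\liminf_{\e\to0}\PP_\mu(\F,\e,\delta)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Strings can be concatenated, so we can use a parsing argument of the kind introduced in
\cite{bo}. Let $P$ be the infimum in the statement. By Proposition \ref{basic}(i),
$P^*_\mu(\F,\U,\delta)\to P$ as $\delta\to0$. In view of Proposition \ref{basic}(ii), the
first assertion follows once we show that $\uCP^*_\mu(\F,\U,\delta)\le P$.

Let $s>P$ and put $\pi(\mathbf U)=e^{-s|\mathbf U|+w(\mathbf U)}$. Subadditivity gives
$\pi(\mathbf U\mathbf V)\le\pi(\mathbf U)\pi(\mathbf V)$. Choose a countable family $\Gamma$
of strings that covers a set of full measure and has $\sum_\Gamma\pi\le1/2$. Let
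$\mathcal V\subset\U$ be a finite subcover, viewed as a family of strings of length one.
Choose $K\ge1$ with $\sum_{\mathcal V}\pi\le K/2$.

Given $\eta>0$, take a finite $\Gamma'\subset\Gamma$ such that
$G=\bigcup_{\mathbf U\in\Gamma'}X(\mathbf U)$ has measure at least $1-\eta\delta$. Let $L$ be
the largest length in $\Gamma'$. By the maximal ergodic inequality, the set
\[
Z=\bigl\{x:\#\{t<n:T^tx\notin G\}\le\eta n\text{ for all }n\bigr\}
\]
has measure at least $1-\delta$. For $x\in Z$, build a string of length $n$ as follows,
starting at $t=0$. If $T^tx\in G$ and $t\le n-L$, append a member of $\Gamma'$ whose set
contains $T^tx$. Otherwise append a member of $\mathcal V$ that contains $T^tx$. Advance $t$
by the length appended, and repeat until $t=n$. The set of the resulting string contains
$x$, and at most $\eta n+L$ pieces come from $\mathcal V$. Therefore
\[
e^{-sn}\Lambda(Z,\F,n,\U)\le K^{\eta n+L}\sum_{j=1}^n
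\Bigl(\sum_{\Gamma'}\pi+\frac1K\sum_{\mathcal V}\pi\Bigr)^j\le nK^{\eta n+L}.
\]
So $\uCP^*_\mu(\F,\U,\delta)\le s+\eta\log K$. Let $\eta\to0$ and then $s\downarrow P$.

Prefixing the members of $\mathcal V$ to the strings of a cover shows that
$P_{T^{-1}Z}(\F,\U)\le P_Z(\F,\U)$ for every $Z$. If $\mu$ is ergodic and $\mu(Z)>0$, then
$\bigcup_jT^{-j}Z$ has full measure, so $P\le P_Z(\F,\U)$. Thus
$P\le P^*_\mu(\F,\U,\delta)$ for every $\delta$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{thick}
The functions $f^\e_n$ are bounded and Borel and form a subadditive sequence. For every
$\mu\in\M_T$, $\F^\e_*(\mu)\downarrow\F_*(\mu)$ as $\e\downarrow0$.
\end{lemma}

\begin{proof}
Each set $\{f^\e_n>a\}$ is a union of open balls. Subadditivity follows from
$B_{n+m}(x,\e)=B_n(x,\e)\cap T^{-n}B_m(T^nx,\e)$. For fixed $n$, $f^\e_n$ decreases uniformly
to $f_n$. Hence $\inf_\e\inf_n\frac1n\int f^\e_n\dd\mu=\inf_n\frac1n\int f_n\dd\mu$.
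\end{proof}

\section{Supadditive measure-theoretic pressures}

The following proposition passes from the pointwise estimates of Theorem D to covers. It
loses an arbitrarily small amount in the radius, in place of the usual factor $2$.

\begin{proposition}\label{LU}
Let $\Phi$ be supadditive, $\mu\in\M_T$ and $0<r<\e$. Then (L) and (U) hold for
$\Psi=\Phi$ with $p^-(x)=R_{\mu_x}(\Phi,\e)$ and $p^+(x)=R_{\mu_x}(\Phi,r)$.
\end{proposition}

\begin{proof}
Suppose $P_Z(\Phi,\e)<s$. For each $N\ge1$ take a cover $\Gamma_N$ of $Z$ by balls of order
at least $N$ with $\sum e^{-sn_i+\phi_{n_i}(y_i)}<2^{-N}$. Put
\[
\rho_n=\sum_N\ \sum_{B_{n_i}(y_i,\e)\in\Gamma_N,\ n_i=n}e^{-sn+\phi_n(y_i)}\,\delta_{y_i}.
\]
Each $\rho_n$ has mass at most $1$. Every $x\in Z$ satisfies
$\int_{B_n(x,\e)}e^{-\phi_n}\dd\rho_n\ge e^{-sn}$ for infinitely many $n$. So Theorem D(i)
gives (L).

Next let $\rho$ be given by Theorem D(ii), and fix $r'\in(r,\e)$. The Borel sets
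\[
Z_N=\Bigl\{x:\int_{B_n(x,r')}e^{-\phi_n}\dd\rho\ge e^{-sn}\text{ for all }n\ge N\Bigr\}
\]
cover almost all of $\{p^+<s\}$. It remains to show that $\uCP_{Z_N}(\Phi,\e)\le s$.

Take a partition $\alpha$ with $\diam\alpha<\e-r'$, and let $n\ge N$. Form a set $E$ by
choosing one point of $Z_N$ in each element of $\alpha_n$ that meets $Z_N$. If
$E'\subset E$ has $a\ge1$ points, then
\[
\int\#\bigl(E'\cap B_n(y,r')\bigr)e^{-\phi_n(y)}\dd\rho(y)
=\sum_{x\in E'}\int_{B_n(x,r')}e^{-\phi_n}\dd\rho\ge ae^{-sn}.
\]
Since $\rho$ is a probability measure, there is $y$ such that $B_n(y,r')$ contains $b\ge1$
points of $E'$ and
\[
e^{\phi_n(y)}\le e^{sn}\,\frac ba\le e^{sn}\Bigl(\frac1a+\frac1{a-1}+\dots+\frac1{a-b+1}\Bigr).
\]
Start with $E'=E$, choose such a $y$, delete the points covered, and repeat until none is
left. The balls of radius $\e$ about the chosen centers cover $Z_N$. Hence
\[
\Lambda(Z_N,\Phi,n,\e)\le e^{sn}\sum_{j=1}^{\#E}\frac1j\le e^{sn}(1+n\log\#\alpha),
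\]
and (U) follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Propositions \ref{LU} and \ref{basic}(iii). They give
$\PP_\mu(\Phi,\e,\delta)\le R_\mu(\Phi,r)$ for all $r<\e$ and all $\delta$. If
$s<R_\mu(\Phi,\e)$, they give $\PP_\mu(\Phi,\e,\delta)\ge s$ whenever
$\delta<\mu\{p^->s\}$. This measure is positive, and it equals $1$ when $\mu$ is ergodic.
This proves (\ref{C1}) and its ergodic version. By Lemma \ref{R}, $R_{\mu_x}(\Phi,\e)$
increases to $h_{\mu_x}(T)+\Phi_*(\mu_x)$ as $\e\downarrow0$, so the essential suprema
converge as well.
\end{proof}

\begin{proof}[Proof of Theorem D]
(i) Let $L_n$ and $X_0$ be given by Lemma \ref{ratio} below. By Fubini's theorem, Markov's
inequality and the Borel--Cantelli lemma, almost every $x\in X_0$ satisfies
\begin{equation}\label{bc}
\int L_n(x,y)\dd\rho_n(y)\le n^2\quad\text{for all large }n.
\end{equation}
Fix such an $x$. Let $\e>0$ and $s\in\mathbb R$, and suppose that
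$\int_{B_n(x,\e)}e^{-\phi_n}\dd\rho_n>e^{-sn}$ for infinitely many $n$. We must show that
$R_{\mu_x}(\Phi,\e)\le s$.

For each large $n$ of this kind, (\ref{bc}) forces the existence of $y_n\in B_n(x,\e)$ with
\begin{equation}\label{yn}
L_n(x,y_n)\le n^2e^{sn-\phi_n(y_n)}.
\end{equation}
Pass to a subsequence along which $\frac1n\sum_{t<n}\delta_{(T^tx,T^ty_n)}$ converges to a
measure $\lambda$. Then $\lambda$ is invariant, has first marginal $\mu_x$, and is carried
by the closed set $\{d\le\e\}$. That is, $\lambda\in J(\mu_x,\e)$.

Cut $[0,n)$ into blocks of length $k$ and two short end pieces in each of the $k$ possible
ways, and average the supadditivity inequalities. This gives
$\phi_n\ge\frac1k\sum_{t<n}\phi_k\circ T^t-C_k$, with $C_k$ independent of $n$. Hence, along
the subsequence,
\[
\liminf\frac1n\phi_n(y_n)\ge\sup_k\frac1k\int\phi_k\dd\lambda_2=\Phi_*(\lambda_2).
\]
Lemma \ref{ratio} gives $\liminf\frac1n\log L_n(x,y_n)\ge I(\lambda)$. So (\ref{yn}) implies
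$I(\lambda)+\Phi_*(\lambda_2)\le s$, as required.

(ii) Fix rationals $r>0$ and $s$ such that $A=\{x:R_{\mu_x}(\Phi,r)<s\}$ has positive
measure. With the selection $m\mapsto\lambda^m$ of Lemma \ref{R}, put
\[
\lambda=\frac1{\mu(A)}\int_A\lambda^{\mu_x}\dd\mu(x),\qquad\nu=\lambda_2 .
\]
The set $A$ is invariant modulo $\mu$, so $\lambda_1=\mu(\,\cdot\mid A)$. Moreover
$\lambda\{d\le r\}=1$. For $\lambda$-almost every $z$, the ergodic component $\lambda_z$ is
one of the $\lambda^m$, and so $I(\lambda_z)+\Phi_*((\lambda_z)_2)<s$.

Let $\alpha$ be a partition. For $a,b\in\alpha_n$ write $a\sim b$ if
$\lambda(a\times b)>0$, and put
\[
E_n(b)=\int_be^{-\phi_n}\dd\nu,\qquad S_n(a)=\sum_{b:\,a\sim b}E_n(b).
\]
For $z=(x,y)$ let $a=\alpha_n(x)$ and $b=\alpha_n(y)$. The two functions of $z$
\[
\frac{\lambda_1(a)\,E_n(b)}{\lambda(a\times b)\,S_n(a)}
\qquad\text{and}\qquad
\frac{\nu(b)\,e^{-\phi_n(y)}}{E_n(b)}
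\]
are defined $\lambda$-almost everywhere, and each has integral $1$. By the Borel--Cantelli
lemma, for almost every $z$ both are at most $n^2$ for all large $n$. Multiplying them, we get
\[
S_n(\alpha_n(x))\ge n^{-4}\,\frac{\lambda_1(a)\,\nu(b)}{\lambda(a\times b)}\,e^{-\phi_n(y)} .
\]
Apply the Shannon--McMillan--Breiman theorem to $\lambda_1$, $\nu$ and $\lambda$, and
Kingman's theorem to $\nu$. The marginals of $\lambda_z$ are the ergodic components at $x$
and at $y$. Hence, for $\lambda$-almost every $z$,
\[
\limsup_{n\to\infty}-\frac1n\log S_n(\alpha_n(x))
\le I(\lambda_z;\alpha,\alpha)+\Phi_*((\lambda_z)_2)<s.
\]

If $a\sim b$, then some pair in $a\times b$ is at $d_n$-distance at most $r$. So
$b\subset B_n(x,\e)$ whenever $x\in a$ and $\e>r+2\diam\alpha$. For such $\e$,
$\int_{B_n(x,\e)}e^{-\phi_n}\dd\nu\ge S_n(\alpha_n(x))$. Using a sequence of partitions with
diameters tending to zero, we conclude that for $\mu$-almost every $x\in A$ and all $\e>r$,
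\[
\limsup_{n\to\infty}-\frac1n\log\int_{B_n(x,\e)}e^{-\phi_n}\dd\nu\le s .
\]
Let $\rho$ be a convex combination, with positive coefficients, of $\mu$ and the countably
many measures $\nu$ obtained from the pairs $(r,s)$. Then for almost every $x$ and all
$\e>0$, the upper limit in (ii) is at most $R_{\mu_x}(\Phi,r)$ for every rational
$r\in(0,\e)$. This proves (ii).
\end{proof}

It remains to prove three lemmas. Let $\xi^1,\xi^2,\dots$ be partitions, each refining the
previous one, with diameters tending to zero. A \emph{test} is a triple $\tau=(\alpha,k,q)$.
Here $\alpha$ is one of the $\xi^j$, $k\ge1$, and $y\mapsto q(\,\cdot\mid y)$ is a continuous
map from $X$ to the strictly positive probability vectors on words of length $k$ over
$\alpha$. For each $(\alpha,k)$ we allow only a fixed countable family of maps $q$, dense in
the uniform metric. Thus there are countably many tests. Put
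\[
g_\tau(x,y)=\log q(\alpha_k(x)\mid y).
\]
This function is bounded, and it is continuous outside
$\bigl(\bigcup_{t<k}T^{-t}\partial\alpha\bigr)\times X$, where $\partial\alpha$ is the union
of the boundaries of the elements of $\alpha$. Given a probability measure on $X$, the $\xi^j$
can be chosen so that all the sets $\partial\xi^j$ are null.

\begin{lemma}\label{I}
The function $I$ is Borel on $\M_{T\times T}$. It satisfies
$I(\lambda)=\int I(\lambda_z)\dd\lambda(z)$ and
\begin{equation}\label{dual}
I(\lambda)=\sup_{\tau=(\alpha,k,q)}
\Bigl\{h_{\lambda_1}(T,\alpha)+\frac1k\int g_\tau\dd\lambda\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
The number $I(\lambda;\alpha,\beta)$ is the limit of $\frac1n$ times the mutual information
of $\alpha_n\times X$ and $X\times\beta_n$. So it is nonnegative, increases under refinement,
and satisfies
\[
I(\lambda;\alpha,\beta)\le I(\lambda;\alpha',\beta')
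+H_{\lambda_1}(\alpha\mid\alpha')+H_{\lambda_2}(\beta\mid\beta').
\]
Hence $I(\lambda;\xi^j,\xi^j)\uparrow I(\lambda)$. Each term of this sequence is Borel in
$\lambda$ and is the integral of its values on the ergodic components. The first two
assertions follow by monotone convergence.

The sequence $H_\lambda(\alpha_k\times X\mid X\times\beta_k)$ is subadditive in $k$, so
\[
I(\lambda;\alpha,\beta)=h_{\lambda_1}(T,\alpha)
-\inf_k\frac1kH_\lambda(\alpha_k\times X\mid X\times\beta_k).
\]
Let $p(\,\cdot\mid y)$ be the conditional distribution of $\alpha_k(x)$ given $y$, and put
$H_k=-\int\log p(\alpha_k(x)\mid y)\dd\lambda$. By the martingale theorem,
$H_k=\inf_\beta H_\lambda(\alpha_k\times X\mid X\times\beta_k)$. Thus
\[
\sup_\beta I(\lambda;\alpha,\beta)=\sup_k\Bigl\{h_{\lambda_1}(T,\alpha)-\frac1kH_k\Bigr\}.
\]
It remains to see that $-H_k=\sup_q\int g_\tau\dd\lambda$. Jensen's inequality gives
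$\int g_\tau\dd\lambda\le-H_k$. Conversely, take continuous probability vectors $p_i$ that
tend to $p$ $\lambda_2$-almost everywhere. Put $q_i=(1-\eta)p_i+\eta(\#\alpha)^{-k}$ with
$0<\eta<1$. By bounded convergence,
\[
\lim_i\int\log q_i(\alpha_k(x)\mid y)\dd\lambda\ge-H_k+\log(1-\eta).
\]
Finally, approximate $q_i$ uniformly from the countable family and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{R}
For $m\in\E_T$, the infimum defining $R_m(\Phi,\e)$ is attained at an ergodic measure, and
$R_m(\Phi,\e)\uparrow h_m(T)+\Phi_*(m)$ as $\e\downarrow0$. For all $r\ge0$ and
$s\in\mathbb R$, the set $\{m\in\E_T:R_m(\Phi,r)<s\}$ is universally measurable. On this set
there is a universally measurable map $m\mapsto\lambda^m$ such that $\lambda^m\in J(m,r)$ is
ergodic and $I(\lambda^m)+\Phi_*(\lambda^m_2)<s$.
\end{lemma}

\begin{proof}
Choose the $\xi^j$ with $m$-null boundaries. Then each map
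$\lambda\mapsto\int g_\tau\dd\lambda$ is weak$^*$ continuous on $\{\lambda:\lambda_1=m\}$. By
(\ref{dual}), $I$ is lower semicontinuous on this set. The function $\Phi_*(\lambda_2)$ is a
supremum of continuous functions, so it too is lower semicontinuous. Hence their sum attains
its minimum on the nonempty compact set $J(m,\e)$.

Almost every ergodic component of a minimizer lies in $J(m,\e)$. By Lemma \ref{I} and
Kingman's theorem, almost every component is therefore a minimizer.

As $\e\downarrow0$, the sets $J(m,\e)$ decrease to $J(m,0)$. By compactness and lower
semicontinuity, the minima increase to $R_m(\Phi,0)$. The only element of $J(m,0)$ is the
diagonal joining, for which $I(\lambda;\alpha,\alpha)=h_m(T,\alpha)$. So
$R_m(\Phi,0)=h_m(T)+\Phi_*(m)$.

The ergodic $\lambda$ with $\lambda\{d\le r\}=1$ and $I(\lambda)+\Phi_*(\lambda_2)<s$ form a
Borel set. Its image under the continuous map $\lambda\mapsto\lambda_1$ is
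$\{m\in\E_T:R_m(\Phi,r)<s\}$. This image is analytic, hence universally measurable. By the
Jankov--von Neumann theorem \cite[Theorem 18.1]{kec}, the map has a universally measurable
section over it.
\end{proof}

\begin{lemma}\label{ratio}
Let $\mu\in\M_T$. There are Borel functions $L_n:X\times X\to[0,\infty]$ and a set $X_0$ of
full measure with the following properties.
\begin{enumerate}
\item[(i)] $\int L_n(x,y)\dd\mu(x)\le1$ for all $n$ and $y$.
\item[(ii)] If $x\in X_0$, $n_i\to\infty$, $y_i\in X$ and
$\frac1{n_i}\sum_{t<n_i}\delta_{(T^tx,T^ty_i)}\to\lambda$, then $\lambda_1=\mu_x\in\E_T$ and
$\liminf_i\frac1{n_i}\log L_{n_i}(x,y_i)\ge I(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\xi^j$ with $\mu$-null boundaries. For a test $\tau=(\alpha,k,q)$ put
\[
L^\tau_n(x,y)=\frac1{\mu(\alpha_n(x))}\exp\Bigl(\frac1k\sum_{t=0}^{n-k}g_\tau(T^tx,T^ty)\Bigr),
\]
with $L^\tau_n=0$ where the denominator vanishes. By the inequality between the geometric and
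arithmetic means, the exponential is at most
\[
\frac1k\sum_{l=0}^{k-1}\ \prod_{\substack{0\le t\le n-k\\ t\equiv l\bmod k}}
q\bigl(\alpha_k(T^tx)\mid T^ty\bigr).
\]
For fixed $y$, each product depends only on the word $\alpha_n(x)$. Its factors are
probability vectors evaluated on disjoint blocks of that word, and these blocks omit fewer
than $2k$ positions. So the sum of the product over all words of length $n$ is at most
$(\#\alpha)^{2k}$. Thus $\int L^\tau_n(x,y)\dd\mu(x)\le(\#\alpha)^{2k}$. Choose $c_\tau>0$ with
$\sum_\tau c_\tau(\#\alpha)^{2k}\le1$, and put $L_n=\sum_\tau c_\tau L^\tau_n$. Then (i) holds.

Let $X_0$ be the set of $x$ for which $\mu_x$ exists and is ergodic and, for every $j$,
$\mu_x(\partial\xi^j)=0$ and the second limit in (\ref{erg}) holds with $\alpha=\xi^j$. It has
full measure. In the situation of (ii) we have $\lambda_1=\mu_x$, so $g_\tau$ is continuous
$\lambda$-almost everywhere. Therefore
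\[
\frac1{n_i}\log L^\tau_{n_i}(x,y_i)\to h_{\mu_x}(T,\alpha)+\frac1k\int g_\tau\dd\lambda .
\]
Since $L_n\ge c_\tau L_n^\tau$ for every $\tau$, (\ref{dual}) gives (ii).
\end{proof}

\section{The supadditive variational principle and examples}

\begin{proof}[Proof of Theorem E]
Put $c=2\htop(T)+2$. Given continuous functions $\psi_k:X\to[0,1]$, define
\[
\phi_n=c\min\Bigl\{n,\ \sum_{k=1}^n\sum_{t=0}^{n-k}\psi_k\circ T^t\Bigr\}.
\]
The double sum has one nonnegative term for each interval $[t,t+k)\subset[0,n)$, so it is
supadditive. A minimum of two supadditive sequences is supadditive, so $\Phi$ is a supadditive
potential. Also $\Phi_*(m)\le c\sum_k\int\psi_k\dd m$. Hence $P_{\rm var}(T,\Phi)\le c-1$,
provided that
\begin{equation}\label{small}
\sum_k\int\psi_k\dd m\le\frac12\quad\text{for all }m\in\M_T .
\end{equation}

(i) Let $z$ be a non-periodic point. It has open neighborhoods $U_k$ such that the sets
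$T^{-t}U_k$, $0\le t<4^k$, are pairwise disjoint. Then $m(U_k)\le4^{-k}$ for all $m\in\M_T$.
Choose $\psi_k$ vanishing outside $U_k$ with $\psi_k(z)=1$. Then (\ref{small}) holds and
$\phi_n(z)=cn$. Since $\{z\}$ is a separated set, $P(T,\Phi)\ge c$.

(ii) Let $\mu$ be the invariant measure. By the Brin--Katok theorem \cite{bk},
$\mu(B_k(z,2\e_0))$ decays exponentially in $k$ for some $z$ and some $\e_0>0$. Take $L$ with
$\sum_{k\ge L}\mu(B_k(z,2\e_0))\le1/2$. Let $\psi_k=0$ for $k<L$. For $k\ge L$, let $\psi_k$
equal $1$ on $B_k(z,\e_0)$ and vanish outside $B_k(z,2\e_0)$. Then (\ref{small}) holds. If
$\e\le\e_0$ and $z\in B_n(y,\e)$, then $\phi_n(y)\ge c(n-L+1)$. Every cover of $X$ contains
such a ball, so $P_X(\Phi,\e)\ge c$.
\end{proof}

In the examples, $\Sigma=\{0,1\}^{\{0,1,\dots\}}$ is the full shift with the metric
$2^{-\min\{i:v_i\ne v_i'\}}$, and $\mathfrak b$ is the Bernoulli $(\frac12,\frac12)$ measure.

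\begin{example}[Both bounds in (\ref{A1}) are attained]\label{ex1}
Let $V\subset\Sigma$ consist of the sequences with at most one $1$, and those with exactly two
$1$'s at distance $k!-1$ for some $k\ge2$. This is a subshift. Let $W=V\cup\{o\}$, where $o$ is
a new fixed point at distance $1/2$ from every point of $V$. Put $g_n(o)=-n\log2$. For
$v\in V$, put $g_n(v)=-k!\log2$ if $v_0\dots v_{n-1}$ contains two $1$'s at distance $k!-1$,
and $g_n(v)=0$ otherwise. Then $\mathcal G=\{g_n\}$ is a subadditive potential, and
$-n\log2\le g_n\le0$.

For $1/2<\e\le1$ we have $B_n(o,\e)=W$, while for $v\in V$ the ball $B_n(v,\e)$ consists of $o$
and the cylinder of length $n$ about $v$. Let $\kappa(n)$ be the largest factorial not
exceeding $n$. For $n\ge2$, the least weight of a ball of order $n$ and radius $\e$ containing
$o$ is therefore
\begin{equation}\label{least}
-n\log2\ \ (\e\le\tfrac12),\qquad-\kappa(n)\log2\ \ (\tfrac12<\e\le1),\qquad0\ \ (\e>1).
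\end{equation}
The ratio $\kappa(n)/n$ has upper limit $1$ and lower limit $0$. For $\mu=\delta_o$ we have
$R_\mu(\cdot)\equiv0$, and for every $\e\in(1/2,1]$,
\[
\underline P_\mu(\mathcal G,\e,\delta)=-\log2=\mathcal G_*(\mu),\qquad
\overline P_\mu(\mathcal G,\e,\delta)=0=\mathcal G^{2\e}_*(\mu).
\]
\end{example}

\begin{example}[The case $\infty-\infty$]\label{ex2}
Let $X=\prod_{j\ge0}(W\times\Sigma)$, with the product map and the metric
$\sup_j2^{-j}\max\{d(w^j,\tilde w^j),d(v^j,\tilde v^j)\}$. The measure
$\mu=\prod_j(\delta_o\times\mathfrak b)$ is ergodic. Put $f_n=\sum_{j<n}g_n(w^j)$, which is
subadditive because $g_n\le0$. Here $h_\mu(T)=\infty$ and $\F_*(\mu)=-\infty$.

Let $2^{-l-1}<\e\le2^{-l}$ with $l\ge0$. A Bowen ball of radius $\e$ is a product of Bowen balls
of radius $2^j\e$ in the factors. In the $j$th copy of $\Sigma$ this is a cylinder of length
$n+l-j$ if $j\le l$, and the whole space otherwise. So it takes $2^{(l+1)n+O(1)}$ balls to cover
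a set of measure $1-\delta$. By (\ref{least}), for large $n$ the least weight of a ball of
positive measure is $-(ln+\kappa(n))\log2$, and this can be achieved whatever the
$\Sigma$-coordinates of the center. Hence
\[
\log\inf_{\mu(Z)\ge1-\delta}\Lambda(Z,\F,n,\e)=(n-\kappa(n))\log2+O(1).
\]
Thus $P^*_\mu(\F,\e,\delta)\le\underline P_\mu(\F,\e,\delta)=0$ and
$\overline P_\mu(\F,\e,\delta)=\log2$, for all $\e\le1$ and all $\delta$. The pressures differ at
every small radius, and also in the limit $\e\to0$.
\end{example}

\begin{example}[The order of the limits in Theorem A(ii)]\label{ex3}
Let $T$ be the identity on $X=\{0\}\cup\{2^{-k}:k\ge1\}$, with $d(x,y)=\max\{x,y\}$ for $x\ne y$.
Let $\mu(\{2^{-k}\})=2^{-k}$. Put $f_n(x)=\min\{n,1/x\}$ and $f_n(0)=n$. This is a subadditive
potential with $p=0$ almost everywhere. A ball of radius $\e$ that meets $\{x<\e\}$ contains $0$,
so it has weight $n$. Since $\mu\{x<\e\}>0$, we get $\PP_\mu(\F,\e)=1$ for every $\e>0$.
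\end{example}

\begin{example}[An exceptional radius in Theorem C]\label{ex4}
Let $Y=\mathbb Z_2\times\Sigma$ be the product of the dyadic adding machine
$\omega\mapsto\omega+1$ and the shift. Give it the maximum of the $2$-adic metric and the metric
of $\Sigma$. The product $\mu$ of Haar measure and $\mathfrak b$ is ergodic. Put $l_k=(2k)!$ and
$n_k=(2k+1)!$.

Form $X$ by adding to $Y$ a fixed point $o$ and the points $a=(k,r,i)$, where $k\ge1$,
$r\in\mathbb Z/2^{l_k}\mathbb Z$ and $0\le i<n_k$. Let $T(k,r,i)=(k,r+1,i+1)$ for $i<n_k-1$, and
$T(k,r,n_k-1)=o$. Put $c_a=2^{-l_k}$ and $c_o=0$. Distinct added points $a,a'$ are at distance
$c_a+c_{a'}$. The distance from $a=(k,r,i)$ to $(\omega,v)$ is $1-c_a$ if
$\omega\equiv r\bmod2^{l_k}$. All other distances between added points and $Y$ equal $1$. This
defines a compact metric on $X$, for which $T$ is continuous.

The set $B_n((k,r,i),1)\cap Y$ is $\{\omega\equiv r\bmod2^{l_k}\}$ if $n\le n_k-i$, and is empty
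otherwise. So $N_\mu(n_k,1,\delta)\le2^{l_k}$. For $n=l_k>n_{k-1}$, every Bowen ball of order $n$
and radius $1$ has measure at most $2^{-n}$. Hence $\underline P_\mu(0,1,\delta)=0$ and
$\overline P_\mu(0,1,\delta)\ge\log2$.
\end{example}

\begin{example}[The Brin--Katok limit at a fixed radius]\label{ex5}
Let $X$ be the one-sided full shift on $\{0,1,*\}$, with
$d(x,y)=\sup_{i\ge0}2^{-i}\varrho(x_i,y_i)$, where $\varrho(0,1)=1$ and
$\varrho(0,*)=\varrho(1,*)=1/2$. Let $1/2<\e\le1$. Then $y\in B_n(x,\e)$ if and only if
$\{x_i,y_i\}\ne\{0,1\}$ for all $i<n$.

Put $l_1=10$, $l_{k+1}=2^{l_k}$ and $n_k=kl_k$, so that $\sum_kn_k2^{-l_k}<1/100$. Take
$(\omega,v)$ with the ergodic law of Example \ref{ex4}. Say that $i$ has level $k$ if the residue
of $\omega+i$ modulo $2^{l_k}$ lies in $[0,n_k)$. Put $x_i=*$ if $i$ has some level, and $x_i=v_i$
otherwise. The law $\mu$ of $x$ is ergodic.

Every ball $B_{n_k}(x,\e)$ contains the cylinder of $n_k$ stars, whose measure is at least
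$2^{-l_k}$. So the lower limit of $-\frac1n\log\mu(B_n(x,\e))$ is $0$ for all $x$.

Now let $n=l_{k+1}$ with $k$ large. At most $n/100$ positions in $[0,n)$ have a level at most $k$.
The probability that some position in $[0,n)$ has a higher level is at most
$\sum_{j>k}(n+n_j)2^{-l_j}\le2^{-n/2}$. By the Borel--Cantelli lemma, almost every $x$ has at most
$n/100$ stars in $[0,n)$ for all large $k$. For such $x$, conditioning on $\omega$ gives
$\mu(B_n(x,\e))\le2^{-n/2}+2^{-0.98n}$. So the upper limit is at least $\frac12\log2$ almost
everywhere.
\end{example}

\end{document}
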